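\documentclass[draftcls,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb}
\usepackage[nospace]{cite}
\newtheorem{Definition}{Definition}
\newtheorem{Lemma}{Lemma}
\newtheorem{Proposition}[Lemma]{Proposition}
\newtheorem{Theorem}{Theorem}
\newtheorem{Remark}{Remark}
\allowdisplaybreaks[1]
\def\Pr{\mathbb{P}}
\def\E{\mathbb{E}}
\def\Var{\mathrm{Var}}
\def\Cov{\mathrm{Cov}}
\def\sech{\operatorname{sech}}
\def\Ot{\widetilde{O}}
\def\one{\mathbf{1}}
\def\bt{\mathbf{t}}
\def\bu{\mathbf{u}}
\def\bg{\mathbf{g}}
\def\ba{\mathbf{a}}
\def\bN{\mathbf{N}}
\def\bxi{\boldsymbol{\xi}}
\def\bet{\boldsymbol{\eta}}
\def\bze{\boldsymbol{\zeta}}
\def\bom{\boldsymbol{\omega}}

\begin{document}
\title{The Third-Order Coding Rate of the Parallel Gaussian Channel with Feedback}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study length-$n$ codes for $L$ parallel Gaussian channels with noiseless feedback, under a peak power constraint and a fixed average error probability. Fong and Tan found the logarithm of the maximum code size up to $o(\sqrt n)$. We find it up to $O(1)$. The third-order term is $\frac12(1+\rho)^2\log n$, where $\rho\in[0,1)$ is an explicit measure of the spread of the noise variances below the water level. This holds for every error probability and every power, except for the at most $L-1$ powers at which the water level equals a noise variance. For those we obtain explicit upper and lower bounds of order $\log n$. We also show that the third-order term without feedback is $\frac12\log n$. Hence feedback strictly improves the third-order term whenever two active channels have different noise variances.
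\end{abstract}

\section{Introduction}
The parallel Gaussian channel consists of $L$ additive white Gaussian noise (AWGN) channels, indexed by $\mathcal L=\{1,\ldots,L\}$, which share one power budget. At time $k$, channel $\ell$ outputs
\begin{equation}
Y_{\ell,k}=X_{\ell,k}+Z_{\ell,k},\label{law}
\end{equation}
where the $Z_{\ell,k}$ are independent centered Gaussian variables with variances $N_\ell>0$. A code of length $n$ must obey the peak power constraint
\begin{equation}
\Pr\bigg\{\sum_{\ell=1}^L\sum_{k=1}^nX_{\ell,k}^2\le nP\bigg\}=1.\label{power}
\end{equation}
Let $\mathrm C(\mathbf s)=\frac12\sum_\ell\log(1+s_\ell/N_\ell)$. Among allocations of the power $P>0$, this function is maximized by the water-filling vector $\mathbf P^*$ with entries $P_\ell=\max\{0,\Lambda-N_\ell\}$, where the water level $\Lambda$ is fixed by $\sum_\ell P_\ell=P$. Channel $\ell$ is \emph{active} if $P_\ell>0$. The capacity and the dispersion are
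\[
C=\mathrm C(\mathbf P^*),\qquad V=\frac12\sum_{\ell:N_\ell<\Lambda}\Big(1-\frac{N_\ell^2}{\Lambda^2}\Big).
\]
For $\varepsilon\in(0,1)$, write $\mathrm{NA}_n=nC+\sqrt{nV}\,\Phi^{-1}(\varepsilon)$ for the normal approximation, where $\Phi$ is the standard normal distribution function. Without feedback, the largest size $M^*(n,\varepsilon,P)$ of a code with average error probability at most $\varepsilon$ satisfies
\begin{equation}
\tfrac12\log n+O(1)\le\log M^*(n,\varepsilon,P)-\mathrm{NA}_n\le\tfrac{L+1}2\log n+O(1).\label{known}
\end{equation}
The upper bound is due to Polyanskiy~\cite{Pol10}. The lower bound is due to Tan and Tomamichel~\cite[Th.~1 and App.~A]{TT15}, who left the gap open.

With feedback, the input at time $k$ may also depend on the earlier outputs. Fong and Tan~\cite{FT17} proved that the largest code size $M^*_{\rm fb}(n,\varepsilon,P)$ then satisfies
\begin{equation}
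\log M^*_{\rm fb}(n,\varepsilon,P)=\mathrm{NA}_n+o(\sqrt n),\label{FT}
\end{equation}
and they explained why their method gives no rate for the remainder. Our main result is that, unless $\Lambda$ equals one of the $N_\ell$,
\begin{equation}
\log M^*_{\rm fb}(n,\varepsilon,P)=\mathrm{NA}_n+\frac{(1+\rho)^2}{2}\log n+O(1),\qquad
\rho^2=\frac{\sum_\ell(N_\ell-\bar N)^2}{\sum_\ell(\Lambda^2-N_\ell^2)}.\label{main}
\end{equation}
Here the sums run over the active channels, and $\bar N$ is their average noise variance.

\subsection{Related Work}
For $L=1$, Fong and Tan~\cite{FT15} showed that the third-order term with feedback is $\frac12\log n$, in agreement with~\eqref{main}. For unequal noise variances, we know of no converse with feedback sharper than~\eqref{FT}, and no achievability result better than~\eqref{known}.

Wagner, Shende and Altu\u{g}~\cite{WSA20} developed \emph{timid/bold coding}, in which the encoder lowers the variance of the information density when it is ahead and raises it when it is behind. This improves the second-order term of a discrete memoryless channel whose capacity-achieving inputs have different variances. Our channel has only one capacity-achieving input, so a change of variance costs rate. Heuristically, when $m$ channel uses remain, it still pays to move power of order $m^{-1/2}$ between the channels. This gains a constant each time $m$ is halved, and hence a multiple of $\log n$ in total. A similar accumulation over scales underlies Bolthausen's rate $n^{-1/2}\log n$ in the martingale central limit theorem~\cite{Bol82}.

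Two ideas in our proof are adapted from the insider trading model of Kyle~\cite{Kyle85} and Back~\cite{Back92}. There, an informed party steers an observed process toward a private value while keeping it distributed as pure noise. Also, against a linear pricing rule, that party's gain is bounded by a quadratic value function. We use the first idea for achievability and the second for the converse.

\subsection{Paper Outline}
Section~\ref{secDef} states the results, and Section~\ref{secPre} collects the tools. The converse is proved in Section~\ref{secCon} and achievability in Section~\ref{secAch}. Section~\ref{secEnd} discusses the proof and the case that remains open. The longer calculations are in the appendices.

\subsection{Notation}
Logarithms are natural, $\|\cdot\|$ is the Euclidean norm, $\one$ is the all-ones vector, and $\bN=(N_1,\ldots,N_L)$. The indicator of an event is $\mathbb I\{\cdot\}$, and $\mathcal N(\cdot\,;\mu,\Sigma)$ is a Gaussian density. The letters $K$ and $c$ denote positive constants that may change from line to line. All constants depend only on $(\bN,P,\varepsilon)$. The letter $m$ denotes the number of channel uses that remain. The symbol $\Ot(x)$ means $O(x\log^Km)$, and in the proofs $o(\cdot)$ refers to $m\to\infty$, uniformly in $n$ and in the code.

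\section{Parallel Gaussian Channel with Feedback}\label{secDef}
\begin{Definition}
An \emph{$(n,M,P,\varepsilon)$-feedback code} has a message $W$, uniform on $\{1,\ldots,M\}$ and independent of the noise. Its input $\boldsymbol X_k\in\mathbb R^L$ at time $k$ is a function of $(W,\boldsymbol Y^{k-1})$, and its estimate $\hat W$ is a function of $\boldsymbol Y^n$. Under~\eqref{law}, the code must satisfy~\eqref{power} and $\Pr\{\hat W\ne W\}\le\varepsilon$. The largest $M$ for which such a code exists is $M^*_{\rm fb}(n,\varepsilon,P)$.
\end{Definition}

\begin{Definition}
Let $\mathcal L_-=\{\ell:N_\ell<\Lambda\}$ and $\mathcal L_+=\{\ell:N_\ell\le\Lambda\}$. Let $\bar N_\pm$ be the average of $N_\ell$ over $\mathcal L_\pm$, and put
\[
\rho_\pm=\bigg(\frac1{2V\Lambda^2}\sum_{\ell\in\mathcal L_\pm}(N_\ell-\bar N_\pm)^2\bigg)^{1/2}.
\]
\end{Definition}

\begin{Theorem}\label{thm}
For all $N_1,\ldots,N_L>0$, $P>0$ and $\varepsilon\in(0,1)$,
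\[
\frac{(1+\rho_-)^2}2\log n+O(1)\le\log M^*_{\rm fb}(n,\varepsilon,P)-\mathrm{NA}_n\le\frac{(1+\rho_+)^2}2\log n+O(1).
\]
In particular, \eqref{main} holds whenever $\Lambda\notin\{N_1,\ldots,N_L\}$.
\end{Theorem}

Since $\Lambda$ increases strictly with $P$ and exceeds $\min_\ell N_\ell$, the last condition excludes at most $L-1$ values of $P$. For comparison with codes that do not use feedback, Appendix~\ref{appNF} closes the gap in~\eqref{known}.

\begin{Proposition}\label{propNF}
For all parameters, $\log M^*(n,\varepsilon,P)=\mathrm{NA}_n+\frac12\log n+O(1)$.
\end{Proposition}

\begin{Remark}
When \eqref{main} holds, feedback therefore multiplies the number of messages by a factor of order $n^{\rho+\rho^2/2}$. For example, $\bN=(1,3)$ and $P=4$ give $\rho=1/\sqrt{11}$, and the coefficient of $\log n$ rises from $0.5$ to about $0.847$. The coefficient is always less than $2$, because $\sum_{\mathcal L_+}(N_\ell-\bar N_+)^2\le\sum_{\mathcal L_+}(\Lambda-N_\ell)^2<2V\Lambda^2$.
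\end{Remark}

\section{Preliminaries for the Proof of Theorem~\ref{thm}}\label{secPre}
By rescaling, we assume from now on that $\Lambda=1$. Put $\Lambda_\ell=P_\ell+N_\ell=\max\{1,N_\ell\}$. On any set of channel uses, $q$ denotes the channel density of the outputs at the inputs sent, and $r^*$ denotes the product of the densities $\mathcal N(y_{\ell,k};0,\Lambda_\ell)$.

\subsection{An Information Spectrum Bound}
The following is a standard relaxation of the meta-converse~\cite{PPV10}.
\begin{Lemma}\label{lemMeta}
For every $(n,M,P,\varepsilon)$-feedback code, every integrable $r>0$ on $\mathbb R^{L\times n}$ and every $\Gamma\in\mathbb R$,
\[
1-\varepsilon\le\Pr\{\log(q/r)>\Gamma\}+\frac{e^\Gamma}M\int r.
\]
\end{Lemma}
\begin{IEEEproof}
Given the message, $\boldsymbol Y^n$ has density $q$. The decoding regions are disjoint, so $\Pr\{\hat W=W,\ q\le e^\Gamma r\}\le M^{-1}e^\Gamma\int r$.
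\end{IEEEproof}

\subsection{Statistics of a Block}
For a block of $b$ consecutive channel uses, with $k$ ranging over the block, define
\begin{gather*}
u_\ell=\sum_k(X_{\ell,k}^2-P_\ell),\qquad
\xi_\ell=\sum_k(2X_{\ell,k}Z_{\ell,k}+Z_{\ell,k}^2-N_\ell),\qquad
\eta_\ell=\sum_k(Y_{\ell,k}^2-\Lambda_\ell),\\
J^{(\ell)}=\frac1{\Lambda_\ell}\sum_k\Big(X_{\ell,k}Z_{\ell,k}-\frac{P_\ell}{2N_\ell}(Z_{\ell,k}^2-N_\ell)\Big),\qquad
J=\sum_\ell J^{(\ell)},\qquad w=\frac12\sum_\ell\Big(1-\frac1{\Lambda_\ell}\Big)u_\ell.
\end{gather*}
Thus $\bet=\bu+\bxi$, and $w\ge0$ is comparable to the energy spent outside $\mathcal L_+$. Expanding the Gaussian densities on the block gives
\begin{equation}
\log(q/r^*)=bC+J+\tfrac12\one\cdot\bu-w.\label{llr}
\end{equation}
Let $\Delta J$ and $\Delta\bxi$ be the contributions of one channel use. Sum over the block the conditional expectations of $(\Delta J)^2$, $\Delta J\Delta\bxi$ and $(\Delta J)^3$, given the message and the past. Each expectation is affine in the squared inputs, and the three sums are
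\begin{equation}
\langle J\rangle=bV+\sum_\ell\frac{N_\ell}{\Lambda_\ell^2}u_\ell,\qquad
\langle J,\bxi\rangle=b\bg+O(\|\bu\|),\qquad
\langle J\rangle_3=b\mu_3+O(\|\bu\|),\label{moments}
\end{equation}
where $g_\ell=P_\ell N_\ell$ and $\mu_3$ is a constant. As the block grows symbol by symbol, the following are centered martingales:
\begin{equation}
J,\qquad\bxi,\qquad J^2-\langle J\rangle,\qquad J\bxi-\langle J,\bxi\rangle,\qquad J^3-3J\langle J\rangle-\langle J\rangle_3.\label{mart}
\end{equation}
A standard normal $Z$ satisfies $\E e^{xZ+y(Z^2-1)}=(1-2y)^{-1/2}e^{-y+x^2/(2-4y)}$ for $y<\frac12$. Hence, if $S$ is a linear combination of the $J^{(\ell)}$ and $\xi_\ell$ with coefficients in $[-1,1]$, and $|s|\le c$, then
\begin{equation}
\exp\Big(sS-Ks^2\sum_k(1+\|\boldsymbol X_k\|^2)\Big)\quad\text{is a supermartingale}.\label{super}
\end{equation}

\subsection{A Local Limit Lemma}
Suppose that all channels are active. Let $\Sigma$ be the covariance matrix of $\bze^\circ=(J,J^{(2)},\ldots,J^{(L)},\bxi)$ when $b=1$ and $\bu=0$. With $\mathsf Q=\mathrm{diag}(2P_\ell^2)$, its entries include
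\begin{equation}
\Var J=V,\qquad\Cov(J,\bxi)=\bg,\qquad\Cov\,\bxi=2\,\mathrm{Id}-\mathsf Q.\label{cov}
\end{equation}
The next lemma is proved in Appendix~\ref{appLL}.
\begin{Lemma}\label{lemLL}
The matrix $\Sigma$ is positive definite. For $\sqrt m\le b\le m$, the following hold at all points of norm $\Ot(\sqrt b)$, up to factors $1+\Ot(b^{-1/2})$.
\begin{enumerate}
\item[(i)] Under $r^*$, the density of $\bet$ is $\mathcal N(\cdot\,;0,2b\,\mathrm{Id})$.
\item[(ii)] For a fixed input block with $\|\bu\|=\Ot(\sqrt b)$, the density of $\bze^\circ$ is $\mathcal N(\cdot\,;0,b\Sigma)$. This remains true if we subtract from $J$ a function of $\bxi$ that is $\Ot(1)$ at these points.
\end{enumerate}
\end{Lemma}

\subsection{The Heat Kernel}
For $R\in\mathbb R$ and $\tau>0$, put
\[
\phi=\Phi(R/\sqrt\tau),\qquad p=\mathcal N(R;0,\tau),\qquad h=-R/\tau,\qquad\psi=h^2-1/\tau.
\]
The first three derivatives of $\phi$ in $R$ are $p$, $ph$ and $p\psi$, and $\partial_\tau\phi=\frac12\partial_R^2\phi$.

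\section{Proof of the Upper Bound in Theorem~\ref{thm}}\label{secCon}
In this section, $\rho=\rho_+$, $\bar N=\bar N_+$ and $\kappa=\rho+\rho^2/2$. By the definition of $\rho$, there is a vector $\bt$ supported on $\mathcal L_+$ such that
\begin{equation}
\|\bt\|^2=V/2,\qquad N_\ell=\bar N+2\rho t_\ell\quad(\ell\in\mathcal L_+).\label{deft}
\end{equation}

\subsection{Dividing the Codeword into Short Blocks}
Fix a feedback code. After appending one symbol, which changes the bound by $O(1)$, we may assume that the total energy is exactly $nP$. Let
\[
m_0=n,\qquad b_i=\lceil m_{i-1}^{1/24}\rceil,\qquad m_i=m_{i-1}-b_i,
\]
and stop at the first index $I$ with $m_I\le m_*$. The constant $m_*$ is so large that every inequality used below for large $m$ holds for $m\ge m_*/2$. Block $i$ consists of the next $b_i$ channel uses, and its statistics carry the subscript $i$. Define
\[
E_i=\sum_{j\le i}\one\cdot\bu_j,\qquad\tau_i=Vm_i-\bar NE_i,\qquad\delta_i=\frac{b_i^{9/10}}{m_{i-1}}.
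\]
Then $\sum_ib_i/m_{i-1}=\log n+O(1)$ and $\sum_i\delta_i=O(1)$. When we discuss one block, we drop the indices. Unprimed state variables refer to its start and primed ones to its end.

\subsection{Constructing the Auxiliary Output Density}
Let $B=\bt\cdot\bet$, which has mean $0$ and variance $bV$ under $r^*$. Starting from $\lambda_0=0$, define a function of the outputs by
\begin{equation}
\lambda'=\lambda+\frac{B-\rho bV\lambda}{Vm},\quad\text{clipped to the interval }|\lambda'|\le\frac{\log^2m'}{\sqrt{m'}}.\label{lambda}
\end{equation}
Choose $K_0$ so that, under $r^*$, both $\E e^{s\eta_\ell}$ and $\E e^{s\one\cdot\bet}$ are at most $e^{K_0bs^2}$ for all $b$ and all $|s|\le c$. Given the earlier outputs, define a function $r_i$ of the outputs in block $i$ by
\begin{gather}
\frac{r_i}{r^*}=\mathbb I\{|B|\le b\}\,e^A+m^{-2}\sum_{\ell,\pm}e^{\pm b^{-1/6}\eta_\ell-K_0b^{2/3}},\label{ri}\\
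A=\rho\lambda B-\tfrac12\rho^2\lambda^2bV+\frac{\rho(B^2-bV)}{2Vm}.\notag
\end{gather}
If $|B|\le b$, then $A=\Ot(b/\sqrt m)$. Since $1+A+A^2/2$ is always positive, the first term of~\eqref{ri} is at most $1+A+A^2/2+O(m^{-5/4})$. Under $r^*$, we have $\E[A+A^2/2]=O(m^{-5/4})$. Hence $\int r_i\le1+O(m^{-5/4})$.

Use the subscript ``rest'' for the last $m_i$ channel uses, and define
\begin{equation}
r=\sum_{i=0}^Im_i^{-2}\sum_{s\in\{0,\pm m_i^{-1/6}\}}r_1\cdots r_i\;r^*_{\rm rest}\,e^{s\one\cdot\bet_{\rm rest}-K_0m_is^2}.\label{defr}
\end{equation}
It follows that $\int r=O(1)$. For a number $S_0$ and a constant $K_1\ge0$ to be chosen later, put
\begin{align*}
S_i&=S_0+\sum_{j\le i}\Big(J_j-w_j-\log\frac{r_j}{r^*}-\frac{\kappa b_j}{m_{j-1}}-\delta_j\Big),\\
\Gamma&=nC-S_0+\sum_{j\le I}\Big(\frac{\kappa b_j}{m_{j-1}}+\delta_j\Big)+K_1.
\end{align*}
Let $\Pi_i$ be the conditional probability of $\{\log(q/r)>\Gamma\}$, given the message and the first $i$ blocks.

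\subsection{Applying Chernoff Bounds}
Write $m=m_i$ and $E=E_i$, so that $\one\cdot\bu_{\rm rest}=-E$. By~\eqref{llr} and the term $(i,s)$ of~\eqref{defr}, the event $\log(q/r)>\Gamma$ implies
\[
S_i+J_{\rm rest}-s\one\cdot\bxi_{\rm rest}+sE+K_0ms^2+2\log m>K_1.
\]
The remaining energy is $mP-E$. Thus~\eqref{super}, with parameter $2/\sqrt{Vm}$, gives
\[
\Pi_i\le K\exp\Big(\frac{2(S_i-K_1+sE+K_0ms^2)}{\sqrt{Vm}}+\frac{K|E|}m\Big).
\]
Taking $s=0$ and $s=-\mathrm{sgn}(E)m^{-1/6}$ respectively, we obtain
\begin{align}
\Pi_i&\le K\exp\big(2(S_i-K_1)/\sqrt{Vm}\big)&&\text{if }|E|\le m^{7/8},\label{ch1}\\
\Pi_i&\le\exp\big(2S_i/\sqrt{Vm}-m^{1/6}\big)&&\text{if }|E|>m^{7/8}.\label{ch2}
\end{align}

\subsection{Bounding $\Pi_i$ by a Potential Function}
Suppose that $|E|\le m^{7/8}$, so that $\tau=Vm(1+O(m^{-1/8}))$. For $|z|\le5\log m$, evaluate $p$, $h$ and $\psi$ at $(R,\tau)$ with $R=z\sqrt\tau$, and define
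\begin{equation}
F=\Phi(z)+pH+G,\qquad H=\tfrac12\rho Vm(h-\lambda)^2+a_0z^2,\qquad G=m^{-2}\sech z,\label{defF}
\end{equation}
where $a_0V=\mu_3/6-\rho\,\bt\cdot\bg+\rho^2V/2$. Put $\sigma=p+G/\sqrt\tau$. Since $H=\Ot(1)$ and $\sqrt\tau\,p\le K(1+|z|)\Phi(z)$,
\begin{equation}
F\ge G+\Phi(z)/2,\qquad\sigma=\Ot(m^{-1/2})F.\label{Flow}
\end{equation}
The next lemma is the central calculation of the converse. It is a Taylor expansion, carried out in Appendix~\ref{appStep}.

\begin{Lemma}\label{lemStep}
Suppose that $|E|\le m^{7/8}$, $|z|\le4\log m$ and $F<1$ at the start of a block. There is a linear combination $\Xi$ of the quantities~\eqref{mart}, with coefficients fixed at that time, that has the following properties. The coefficient of $J$ is $O(\sigma)$, and the others are $\Ot(\sigma/\sqrt m)$. Whenever $|E'|\le(m')^{7/8}$:
\begin{enumerate}
\item[(i)] if $\|\bu\|,\|\bxi\|,|J|\le b^{7/8}$ and $R'=R+J-w-A-\kappa b/m-\delta$, then $F'\le F+\Xi-m^{-8}$;
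\item[(ii)] if $z'=z-b^{2/3}/\sqrt\tau$, then $F'\le F-\sigma b^{2/3}/3$.
\end{enumerate}
\end{Lemma}

\begin{Lemma}\label{lemPot}
Let $K_1$ be large enough. If $|E_i|\le m_i^{7/8}$, $|z|\le5\log m_i$ and $S_i\le z\sqrt{\tau_i}$, then $\Pi_i\le F(z,\lambda_i,\tau_i,m_i)$.
\end{Lemma}
\begin{IEEEproof}
We use backward induction. For $i=I$, we have $F\ge m_*^{-7}$, and~\eqref{ch1} gives the claim once $K_1$ is large.

Let $i<I$. The claim is trivial if $F\ge1$, which covers $z\ge4\log m$. If $z\le-4\log m$, then~\eqref{ch1} gives $\Pi_i\le Ke^{1.9z}\le G\le F$. We may therefore apply Lemma~\ref{lemStep} to block $i+1$. Note that now $G\ge m^{-6}$.

Stop the martingales~\eqref{mart} just before the first symbol that would take the energy of the block above $2bP$. This is a stopping time, because each input is determined by the past. The resulting value $\Xi^\circ$ of $\Xi$ has conditional mean zero and second moment at most $m^K$. Let $\mathcal E$ be the event that every initial segment of the block satisfies
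\[
|J|+\|\bxi\|\le K\sqrt b\log^2m+Kb^{-1/2}\sum_k\|\boldsymbol X_k\|^2.
\]
By~\eqref{super} with $s=\pm b^{-1/2}$ and the maximal inequality, $\mathcal E^c$ has conditional probability $O(e^{-\log^2m})$. On $\mathcal E$, we have $\Xi^\circ=\Ot(\sigma\sqrt b)$. We claim that
\begin{equation}
\Pi_{i+1}\le F+\Xi^\circ-m^{-8}\quad\text{on }\mathcal E.\label{claim}
\end{equation}

If $\|\bu\|\le b^{7/8}$, then $\Xi^\circ=\Xi$, $\|\bxi\|,|J|\le b^{7/8}$ and $|B|\le b$. The first term of~\eqref{ri} gives
\begin{equation}
S_{i+1}\le R+J-w-A-\kappa b/m-\delta.\label{reg}
\end{equation}
If $\|\bu\|>b^{7/8}$, then $\|\bet\|\ge\|\bu\|/2$, while $|J|$ and $b^{2/3}$ are $o(b^{-1/6}\|\bu\|)$. The second term of~\eqref{ri} gives
\begin{equation}
S_{i+1}\le R-cb^{-1/6}\|\bu\|.\label{irreg}
\end{equation}
There are three cases.
\begin{itemize}
\item Let $|E'|>(m')^{7/8}$. Since $S_{i+1}\le R+b$, \eqref{ch2} gives $\Pi_{i+1}\le e^{-m^{1/7}}$. By~\eqref{Flow}, $F+\Xi^\circ\ge m^{-6}/2$, and~\eqref{claim} follows.
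\item Let $|E'|\le(m')^{7/8}$ and $\|\bu\|\le b^{7/8}$. Then~\eqref{claim} follows from~\eqref{reg}, the induction hypothesis and Lemma~\ref{lemStep}(i).
\item Let $|E'|\le(m')^{7/8}$ and $\|\bu\|>b^{7/8}$. For $z'=z-b^{2/3}/\sqrt\tau$, \eqref{irreg} gives
\[
z'\sqrt{\tau'}\ge R-2b^{2/3}-\Ot\big((b+\|\bu\|)/\sqrt m\big)\ge S_{i+1}.
\]
The induction hypothesis and Lemma~\ref{lemStep}(ii) give $\Pi_{i+1}\le F-\sigma b^{2/3}/3$. This implies~\eqref{claim}, because $\sigma\ge m^{-7}$ and $\Xi^\circ=\Ot(\sigma\sqrt b)$.
\end{itemize}
Take conditional expectations in~\eqref{claim}. By the Cauchy--Schwarz inequality, the error from $\mathcal E^c$ is $o(m^{-8})$. Hence $\Pi_i\le F$.
\end{IEEEproof}

\subsection{Combining the Bounds}
Let $S_0=z\sqrt{nV}$ with $|z+\Phi^{-1}(\varepsilon)|\le1$. At $i=0$ we have $H=O(1)$, so Lemma~\ref{lemPot} gives $\Pi_0\le\Phi(z)+K/\sqrt n$. Choose $z$ with $\Phi(z)=1-\varepsilon-(K+1)/\sqrt n$. Then $-S_0=\sqrt{nV}\Phi^{-1}(\varepsilon)+O(1)$, and Lemma~\ref{lemMeta} yields
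\[
\log M\le\Gamma+\tfrac12\log n+O(1)=\mathrm{NA}_n+(\kappa+\tfrac12)\log n+O(1).
\]
Since $\kappa+\frac12=\frac12(1+\rho_+)^2$, the upper bound is proved.

\section{Proof of the Lower Bound in Theorem~\ref{thm}}\label{secAch}
We discard the inactive channels and assume that all $L$ channels are active. In this section, $\rho=\rho_-$ and $\kappa=\frac12(1+\rho)^2$. If $\rho=0$, the claim follows from~\eqref{known}. Let $\rho>0$, and define $\bt$ by $\bN=\bar N_-\one+2\rho\bt$. Then
\[
\|\bt\|^2=V/2,\qquad\one\cdot\bt=0,\qquad\bN\cdot\bt=\rho V.
\]
We now use long blocks, $b_i=\lceil m_{i-1}^{9/10}\rceil$. Define $m_i$, $I$ and $E_i$ from them as before, and put $\tau_i=Vm_i$. We have
\begin{equation}
\sum_{j\le i}\frac{b_j}{m_{j-1}}=\log\frac n{m_i}+O(1),\qquad\sum_{j\le i}m_j^{-a}=O(m_i^{1/10-a})\quad(a>1/10).\label{sums}
\end{equation}
Fix $R_0$ with $|R_0/\sqrt{nV}+\Phi^{-1}(\varepsilon)|\le1$. All estimates will be uniform in $R_0$. We construct a code of size
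\begin{equation}
M=\lfloor\exp(nC-R_0+\kappa\log n)\rfloor.\label{defM}
\end{equation}

\subsection{Constructing a Linear Gaussian Model}
Let $\gamma=\one\cdot\bg/V$. Since $V=\sum_\ell(P_\ell N_\ell+P_\ell^2/2)$, we have $0<\gamma<1$. Define
\[
\nu_i=K_2m_i^{9/10},\qquad\alpha_i=\sqrt{1+\frac{\nu_{i-1}-\nu_i}{b_iV}},\qquad\ba_i=-\bg-2\alpha_i\bt,\qquad\ba'=-\mathsf Q\one-\gamma\bg,
\]
and note that $\alpha_i=1+O(m_i^{-1/10})$. Consider the recursion
\begin{equation}
\begin{aligned}
\tilde\bu_i&=\frac{b_i}{\nu_{i-1}}(e_{i-1}\ba_i+f_{i-1}\ba')+\bom_i,&\tilde\bet_i&=\tilde\bu_i+\bxi_i,\\
e_i&=e_{i-1}+D_i+\alpha_i\bt\cdot\tilde\bet_i,&\qquad f_i&=f_{i-1}+\one\cdot\tilde\bu_i+\gamma D_i-\beta_i,\\
R_i&=R_{i-1}+D_i,&\hat R_i&=R_i-e_i.
\end{aligned}\label{rec}
\end{equation}
It is driven by $e_0$, $f_0$ and by $\bom_i$, $\beta_i$, $\bze_i=(D_i,J_i^{(2)},\ldots,J_i^{(L)},\bxi_i)$ for $1\le i\le I$. In the code, $R_i$ will be the margin of the transmitted message over the decoding threshold, and $\hat R_i$ will be the receiver's estimate of it. The variable $f_i$ will control the energy.

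Under the law $\Pr_0$, the driving variables are independent centered Gaussians with $\Var\,e_0=\Var f_0=\nu_0$, $\Cov\,\bze_i=b_i\Sigma$ and
\[
\Cov\,\bom_i=b_i\mathsf Q-\frac{b_i^2}{\nu_{i-1}}(\ba_i\ba_i^\top+\ba'\ba'^\top),\qquad
\Var\,\beta_i=b_i(\one^\top\mathsf Q\one+\gamma^2V)-(\nu_{i-1}-\nu_i).
\]
Choosing first $K_2$ and then $m_*$ large, we make all eigenvalues of these covariances comparable to $b_i$. Add an independent centered Gaussian $D_{I+1}$ of variance $\tau_I$, and let $R_{I+1}=R_I+D_{I+1}$. Define two further laws:
\begin{itemize}
\item $\Pr_1$ is $\Pr_0$ conditioned on $e_0=f_0=0$ and $\sum_i\beta_i=-\gamma R_0$;
\item $\Pr_2$ is $\Pr_1$ conditioned on $R_{I+1}=0$.
\end{itemize}
Thus $(R_i)$ is a Gaussian random walk under $\Pr_1$ and a Gaussian bridge under $\Pr_2$. The next lemma is proved in Appendix~\ref{appG}.

\begin{Lemma}\label{lemG}
\begin{enumerate}
\item[(i)] Under $\Pr_0$, the $\tilde\bet_i$ are independent with covariances $2b_i\mathrm{Id}$. Moreover, $\Cov\,\tilde\bu_i=b_i\mathsf Q$ and $\Var\,e_i=\Var f_i=\nu_i$.
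\item[(ii)] Every linear function $X$ of the driving variables satisfies $\E_1X^2+\E_2X^2\le K\E_0X^2$. If such functions $X_i$ are orthonormal under $\Pr_0$, then $\sum_i|\E_2X_i^2-1|\le K$.
\item[(iii)] Under $\Pr_1$, the density of $(\tilde\bet_1,\ldots,\tilde\bet_I)$ is at most $K\prod_i\mathcal N(\tilde\bet_i;0,2b_i\mathrm{Id})$.
\end{enumerate}
\end{Lemma}

\subsection{Constructing the Random Code}
Each message receives an independent \emph{seed}. A seed consists of $(\bom_i,\beta_i)_{i\le I}$, drawn from $\Pr_1$, and an independent uniformly distributed direction for every channel and every block that may be used. The encoder starts with $e_0=f_0=0$. In block $i$, it computes $\tilde\bu_i$ from~\eqref{rec} and sets
\begin{equation}
\lambda_i=-(1+\rho)\alpha_i\frac{\hat R_{i-1}}{\tau_{i-1}},\qquad\bu_i=\tilde\bu_i+2b_i\lambda_i\bt.\label{control}
\end{equation}
On channel $\ell$, it sends the vector of energy $b_iP_\ell+u_{i,\ell}$ in the direction given by the seed. From the feedback it learns the statistics of the block. It then sets
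\begin{equation}
A_i=\lambda_i\bt\cdot\bet_i-\tfrac12b_iV\lambda_i^2,\qquad D_i=J_i-A_i-\kappa b_i/m_{i-1},\label{defD}
\end{equation}
and updates~\eqref{rec}.

We have $\tilde\bet_i=\bet_i-2b_i\lambda_i\bt$ and $\hat R_i=\hat R_{i-1}-\alpha_i\bt\cdot\tilde\bet_i$. So $\lambda_i$, $A_i$, $\tilde\bet_i$ and $\hat R_i$ are functions of the outputs alone. The constraint on $\sum_i\beta_i$ and the identity $\one\cdot\bt=0$ give
\begin{equation}
E_i=f_i-\gamma R_i-\sum_{j>i}\beta_j.\label{energy}
\end{equation}

After $i=0,1,\ldots,I$ blocks, with $m=m_i$, the encoder checks the following conditions, omitting undefined quantities:
\begin{enumerate}
\item[(C1)] $\|\bze_i\|\le\sqrt{b_i}\log m$;
\item[(C2)] $|e_i|,|f_i|,\|\tilde\bu_{i+1}\|\le m^{9/20}\log m$ and $|\sum_{j>i}\beta_j|\le\sqrt m\log m$.
\end{enumerate}
It then takes the first of these actions that applies.
\begin{itemize}
\item If a check fails, or $i=I$, or $\hat R_i<-\sqrt m\log^2m$, it \emph{aborts} and sends zeros.
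\item If $\hat R_i>\sqrt m\log^2m$, it \emph{finishes}. It sends one final block of length $m$, in directions given by the seed, with $u_\ell=-2\sqrt m\log m$ for all $\ell$.
\item Otherwise it \emph{continues} to block $i+1$. Call this event $\mathcal C_i$.
\end{itemize}
The run \emph{succeeds} if it finishes and its final block has $\|\bze^\circ\|\le\sqrt m\log m$. The decoder replays the encoder of every message against the received outputs, and it declares any message whose run succeeds.

On $\mathcal C_i$, we have $\|\bu_{i+1}\|=\Ot(\sqrt{b_{i+1}})$, so the prescribed energies are positive. Also $E_{i+1}=\Ot(\sqrt m)\le m_{i+1}P$ by~\eqref{energy}, so an aborted run obeys the power constraint. A finishing run has $R_i>0$, hence $E_i\le2\sqrt m\log m$, and the final block repays this excess. Thus~\eqref{power} holds for all seeds and outputs.

\subsection{Comparing the Code with the Gaussian Model}
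Let $\Pr$ be the law of the run of the transmitted message. Let $\mathcal C_i^-$ be the event that $\mathcal C_{i-1}$ occurs and (C1) holds after block $i$, with $\mathcal C_0^-$ the sure event. On $\mathcal C_i^-$, we have $D_j-J_j=\Ot(1)$ in each block $j\le i$. Apply Lemma~\ref{lemLL}(ii) block by block and use~\eqref{sums}. For the joint law of all the $(\bom_j,\beta_j)$ and of $\bze_1,\ldots,\bze_i$, this gives
\begin{equation}
\frac{d\Pr}{d\Pr_1}=1+O(m_i^{-1/3})\quad\text{on }\mathcal C_i^-.\label{RN}
\end{equation}
Write $m=m_i$. On $\mathcal C_i^-$ we have $R_i=\Ot(\sqrt m)$, and under $\Pr_1$ the variance of $R_i$ is $V(n-m)$. Therefore
\begin{equation}
\Pr\{\mathcal C_i\}\le\Pr\{\mathcal C_i^-\}=\Ot(\sqrt{m/n}).\label{alive}
\end{equation}

We next show that
\begin{equation}
\Pr\{\text{a check fails, or block $I$ is reached}\}=O(n^{-1/2}),\label{fail}
\end{equation}
where the checks include the one on the final block. By~\eqref{super}, that check and (C1) fail with conditional probability $O(e^{-c\log^2m})$. By~\eqref{alive}, these failures and the event $\mathcal C_{I-1}$ have total probability $O(n^{-1/2})$.

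By Lemma~\ref{lemG}, a failure of (C2) implies $|X|>c\log m$ for one of a bounded number of variables $X$ that are Gaussian under $\Pr_1$ and have $\E_1X^2\le1$. If $m\ge\sqrt n$, this has $\Pr_1$-probability $O(m^{-1}n^{-1/2})$. If $m<\sqrt n$, condition on a value $R_i=\Ot(\sqrt m)$. This value is $O(1)$ standard deviations from the mean, so $X$ still has bounded mean and variance. The joint event then has probability $\Ot(\sqrt{m/n})e^{-c\log^2m}$. Using~\eqref{RN} and summing over $i$ proves~\eqref{fail}.

\subsection{Bounding the Probability That a Wrong Message Succeeds}
Let $\bar r(\mathbf y)$ be the average over the seed of $q\,\mathbb I\{\text{the run succeeds on }\mathbf y\}$. This is the output density restricted to success. All runs that succeed on $\mathbf y$ finish at the same index $i$, because $(\hat R_j)$ depends only on $\mathbf y$. Write $m=m_i$.

The block statistics are invariant under joint rotations of the input and the noise on each channel. Given all these statistics, the directions of the output vectors are therefore independent and uniform, as they are under $r^*$. So $\bar r/r^*$ is the ratio of the corresponding densities of $(\bet_1,\ldots,\bet_i,\bet_{\rm final})$.

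The map $(\bet_j)\mapsto(\tilde\bet_j)$ is triangular with unit Jacobian. By~\eqref{RN} and Lemma~\ref{lemG}(iii), the restricted density of $(\bet_1,\ldots,\bet_i)$ is at most
\[
K\prod_{j\le i}\mathcal N(\bet_j-2b_j\lambda_j\bt;0,2b_j\mathrm{Id})=K\prod_{j\le i}\mathcal N(\bet_j;0,2b_j\mathrm{Id})\,e^{A_j}.
\]
By Lemma~\ref{lemLL}, the restricted conditional density of $\bet_{\rm final}$ is $O(m^{-L/2})$, while its density under $r^*$ is at least $m^{-L/2}e^{-K\log^2m}$. Applying Lemma~\ref{lemLL}(i) and~\eqref{sums} to the first $i$ blocks, we find that almost everywhere
\[
\log(\bar r/r^*)\le\sum_{j\le i}A_j+O(\log^2m).
\]
Together with~\eqref{llr}, \eqref{sums}, \eqref{defD} and~\eqref{energy}, this shows that every successful run satisfies
\begin{align*}
\log(q/\bar r)&\ge nC-R_0+\kappa\log n+R_i+\tfrac12E_i-O(\sqrt m\log m)\\
&\ge\log M+(1-\gamma/2)R_i-O(\sqrt m\log m)\\
&\ge\log M+\sqrt m-O(1).
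\end{align*}
By the definition of $\bar r$, an independent seed thus succeeds on $\mathbf y$ with probability $O(e^{-\sqrt m}/M)$. The union bound and~\eqref{alive} give
\begin{equation}
\Pr\{\hat W\ne W\}\le1-\Pr\{\text{success}\}+O(n^{-1/2}).\label{err}
\end{equation}

\subsection{Expanding the Probability of Success}
Let $\phi_i,p_i,h_i,\psi_i$ be the heat kernel quantities at $(R_i,\tau_i)$. Let $\iota$ be the index at which the run aborts or finishes. If the checks hold and $\hat R_i<-\sqrt{m_i}\log^2m_i$, then $\phi_i\le e^{-c\log^4m_i}$. Hence~\eqref{alive} and~\eqref{fail} give
\begin{equation}
\Pr\{\text{success}\}+O(n^{-1/2})\ge\E\phi_\iota=\phi_0+\sum_{i=1}^I\E\big[\mathbb I\{\mathcal C_{i-1}\}(\phi_i-\phi_{i-1})\big].\label{tele}
\end{equation}
Write $m=m_{i-1}$, and define
\begin{gather*}
d_i=-\lambda_i\bt\cdot\tilde\bu_i-\tfrac12b_iV\lambda_i^2-\kappa b_i/m,\qquad
v_i=\bN\cdot\tilde\bu_i+2b_i\lambda_i(\rho V-\bt\cdot\bg),\\
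\Psi_i=d_i+\tfrac12h_{i-1}v_i+\tfrac16b_i\mu_3\psi_{i-1}.
\end{gather*}
An Edgeworth expansion, derived in Appendix~\ref{appE}, shows that on $\mathcal C_{i-1}$,
\begin{equation}
\E[\phi_i-\phi_{i-1}\mid\text{seed, first $i-1$ blocks}]=p_{i-1}\Psi_i+\Ot(1/m).\label{edge}
\end{equation}
Let $\mathcal F_i$ be generated by all the $(\bom_j,\beta_j)$ and by $\bze_1,\ldots,\bze_i$. Bayes' rule gives
\begin{equation}
\E_1[p_iX]=p_0\E_2X\quad\text{for $\mathcal F_i$-measurable }X.\label{bayes}
\end{equation}
On $\mathcal C_{i-1}$ we have $\Psi_i=\Ot(1)$, and $p_0$ is of order $n^{-1/2}$. By~\eqref{RN}, \eqref{alive}, \eqref{edge} and~\eqref{bayes}, the $i$th summand of~\eqref{tele} equals
\[
p_0\big(\E_2[\mathbb I\{\mathcal C_{i-1}\}\Psi_i]+O(m^{-1/4})\big).
\]
Under $\Pr_2$, $R_j$ has mean $R_0\tau_j/\tau_0$ and variance $\tau_j(1-\tau_j/\tau_0)$. Since $\E_2e_j^2=O(m_j^{9/10})$,
\begin{equation}
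\E_2R_j^2,\quad\E_2R_j\hat R_j,\quad\E_2\hat R_j^2\quad\text{all equal}\quad\tau_j\big(1+O(m_j^{-1/20}+m_j/n)\big).\label{second}
\end{equation}
Together with Lemma~\ref{lemG} and Gaussian tail bounds, this gives $\E_2\Psi_i^2=O(1)$ and $\Pr_2\{\mathcal C_{i-1}^c\}=O(m^{-1})$. So the indicator can be dropped, and~\eqref{sums} yields
\begin{equation}
\Pr\{\text{success}\}\ge\phi_0+p_0\sum_{i=1}^I\E_2\Psi_i-O(n^{-1/2}).\label{succ}
\end{equation}

\subsection{Evaluating the Drift Under the Bridge}
Under $\Pr_2$, $(h_i)$ is a martingale and $\E_2[\bxi_i\mid\mathcal F_{i-1}]=b_ih_{i-1}\bg$. Therefore
\begin{equation}
\E_2\Psi_i=\E_2\Big[-\lambda_i\bt\cdot\tilde\bet_i+b_iV\big(\rho\lambda_ih_{i-1}-\tfrac12\lambda_i^2\big)+\tfrac12h_{i-1}\bN\cdot\tilde\bu_i+\tfrac16b_i\mu_3\psi_{i-1}\Big]-\frac{\kappa b_i}{m_{i-1}}.\label{four}
\end{equation}
We sum the four terms in the bracket separately. The relative errors in~\eqref{second} and in $\alpha_i$ have a bounded sum when weighted by $b_i/m_{i-1}$.
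\begin{enumerate}
\item Put $\Delta_i=\hat R_i-\hat R_{i-1}=-\alpha_i\bt\cdot\tilde\bet_i$. By~\eqref{control},
\[
-\lambda_i\bt\cdot\tilde\bet_i=-(1+\rho)\frac{\hat R_{i-1}\Delta_i}{\tau_{i-1}}
=\frac{1+\rho}2\bigg(\frac{\hat R_{i-1}^2}{\tau_{i-1}}-\frac{\hat R_i^2}{\tau_i}+\frac{b_i}{m_{i-1}}\frac{\hat R_i^2}{\tau_i}+\frac{\Delta_i^2}{\tau_{i-1}}\bigg).
\]
The first two terms telescope to $O(1)$ in expectation. The third sums to $\log n+O(1)$ by~\eqref{second}. So does the fourth, by Lemma~\ref{lemG}(ii), because the $\Delta_i/(\alpha_i\sqrt{b_iV})$ are orthonormal under $\Pr_0$. The total is $(1+\rho)\log n+O(1)$.
\item By~\eqref{control} and~\eqref{second}, the second term sums to $\big(\rho(1+\rho)-\frac12(1+\rho)^2\big)\log n+O(1)$.
\item Let $X=\sum_i\bN\cdot\tilde\bu_i=\sum_i\bN\cdot(\tilde\bet_i-\bxi_i)$. Lemma~\ref{lemG} gives $\E_1X^2=O(n)$. The martingale property, \eqref{bayes} and Gaussian integration by parts give
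\[
\sum_i\E_2[h_{i-1}\bN\cdot\tilde\bu_i]=\E_2[h_IX]=h_0\E_1X+\psi_0\Cov_1(X,R_I)=O(1).
\]
\item For every $i$, $\E_2\psi_i=\psi_0=O(1/n)$. So the fourth term sums to $O(1)$.
\end{enumerate}
The coefficient of $\log n$ in the sum of~\eqref{four} is therefore
\[
(1+\rho)+\rho(1+\rho)-\tfrac12(1+\rho)^2-\kappa=0,
\]
and $\sum_i\E_2\Psi_i=O(1)$.

\subsection{Combining the Bounds}
By~\eqref{err} and~\eqref{succ}, the error probability averaged over the seeds is at most $1-\Phi(R_0/\sqrt{nV})+K/\sqrt n$. This equals $\varepsilon$ for some $R_0=-\sqrt{nV}\Phi^{-1}(\varepsilon)+O(1)$. Some realization of the seeds is then an $(n,M,P,\varepsilon)$-feedback code, and~\eqref{defM} gives the lower bound. The proof of Theorem~\ref{thm} is complete.

\section{Concluding Remarks}\label{secEnd}
\subsection{Novel Ingredients in the Proof of Theorem~\ref{thm}}
\begin{enumerate}
\item The auxiliary density in~\cite{FT17} is a mixture over constant power allocations. The density~\eqref{defr} instead follows the allocation in time through~\eqref{lambda}. With this choice, the terms linear in $\bt\cdot\bu$ cancel in the potential~\eqref{defF}, whatever the encoder does.
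\item In the code, the recursion~\eqref{rec} makes the output energies reveal the margin $R_i$ while leaving their law almost unchanged. The timid/bold adjustment~\eqref{control} can then be based on a quantity that the receiver knows.
\item The peak constraint is met by tying the excess energy to the margin through~\eqref{energy}. This costs $O(1)$ in total, rather than $O(1)$ in each block.
\end{enumerate}

\subsection{The Difficulty at the Exceptional Powers}
If $N_\ell=\Lambda$, power can be moved into channel $\ell$ at no first-order cost, but none can be moved out of it. Our converse ignores this one-sided constraint, and our code leaves the channel unused. At these powers, Theorem~\ref{thm} shows that the third-order term has order $\log n$, but we have not determined its coefficient.

\appendices
\section{Proof of Lemma~\ref{lemLL}}\label{appLL}
By Stirling's formula, the $\chi^2_b$ and $\chi^2_{b-1}$ densities at $b+x$ equal $(1+\Ot(b^{-1/2}))\mathcal N(x;0,2b)$ when $x=\Ot(\sqrt b)$. This proves (i).

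For (ii), split the noise on channel $\ell$ into its component along the input and the orthogonal part. This gives
\[
\sum_kX_{\ell,k}Z_{\ell,k}=\sqrt{N_\ell(P_\ell+u_\ell/b)}\;x_\ell,\qquad\sum_k(Z_{\ell,k}^2-N_\ell)=N_\ell(y_\ell+x_\ell^2/b),
\]
where $x_\ell$ is centered Gaussian with variance $b$, and $y_\ell+b$ is an independent $\chi^2_{b-1}$ variable. This map of $(x_\ell,y_\ell)$ is a bijection. In the stated region, it differs by $\Ot(1)$ from the linear map $(\sqrt{N_\ell P_\ell}\,x_\ell,N_\ell y_\ell)$, and the ratio of the Jacobians is $1+\Ot(b^{-1/2})$. The vector $\bze^\circ$ is a fixed invertible linear function of these $2L$ sums, so $\Sigma$ is positive definite. A displacement of size $\Ot(1)$ changes the Gaussian density by a factor $1+\Ot(b^{-1/2})$ in this region. Finally, subtracting a function of $\bxi$ from $J$ preserves Lebesgue measure. Statement (ii) follows.

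\section{Proof of Lemma~\ref{lemStep}}\label{appStep}
We first note that
\begin{equation}
p-G\tanh z/\sqrt\tau\ge\sigma/2.\label{slope}
\end{equation}
For $z\le-1$, this holds because $\tanh1>\frac12$. For $-1\le z\le10$, it holds because $G/\sqrt\tau=o(p)$. For $z\ge10$, the assumption $F<1$ gives $G\le1-\Phi(z)+|pH|\le\sqrt\tau\,p/9$, which suffices.

\emph{Proof of (ii).} By~\eqref{slope} and Taylor's theorem, moving from $z$ to $z'$ lowers $\Phi(z)+m^{-2}\sech z$ by at least $(\frac12-o(1))\sigma b^{2/3}$. The terms $pH$ and $p'H'$, and the effect of replacing $m$ by $m'$, are all $\Ot(\sigma)$.

\emph{Proof of (i).} Since $h'$ lies in the interval in~\eqref{lambda}, clipping can only decrease $H'$. We may therefore omit the clipping. Put $U=\bt\cdot\bu$, $y=h-\lambda$, $D=R'-R$ and $T=\tau-\tau'$. By~\eqref{moments} and~\eqref{deft},
\begin{gather*}
T=bV+\bar N\one\cdot\bu=\langle J\rangle-2\rho U+O(w),\qquad D=J-w-\rho\lambda B+d,\\
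d=\tfrac12\rho^2\lambda^2bV-\frac{\rho B^2}{2Vm}+\Big(\frac\rho2-\kappa\Big)\frac bm-\delta.
\end{gather*}
Here $D,T=O(b)$, while $h,\lambda,y=\Ot(m^{-1/2})$ and $\psi=\Ot(1/m)$.

Call a term \emph{negligible} if it is $\Ot(b^{7/8}/m)+o(1)w$. This includes terms of size $\Ot(b^4m^{-3/2})$. It also includes the effect of replacing $\tau$ by $Vm$ in a term of size $\Ot(b^2/m)$. Write $\equiv$ for equality up to negligible terms and linear combinations of~\eqref{mart} whose coefficients are $\Ot(m^{-1/2})$ and are fixed at the start of the block. By~\eqref{moments}, when they have such a coefficient of size $\Ot(1/m)$, the quantities $J^2$, $J(B-U)$ and $J^3-3J\langle J\rangle$ may be replaced by $bV$, $b\,\bt\cdot\bg$ and $b\mu_3$.

Taylor's theorem gives
\begin{align}
\frac{\phi'-\phi}p&\equiv D+\frac h2(D^2-T)+\frac\psi6(D^3-3DT)\notag\\
&\equiv J-w+d-\rho\lambda B+\rho hU-\rho h\lambda JB+\rho\psi JU+\tfrac16b\mu_3\psi.\label{t1}
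\end{align}
It also gives $p'/p=1+hD+\frac12\psi(D^2-T)+\Ot(b^3m^{-3/2})$. Hence $(p'/p-1)H\equiv0$. Since $H'-H=\Ot(b/\sqrt m)$, it follows that
\[
(p'H'-pH)/p\equiv(1+hJ)(H'-H).
\]
To expand $H'-H$, we use the exact formulas
\[
y'-y=\frac{hT-D}{\tau-T}-\frac{B-\rho bV\lambda}{Vm},\qquad z'^2=\frac{(R+D)^2}{\tau-T}.
\]
Up to negligible terms, they give
\begin{align*}
\tfrac12V(m'y'^2-my^2)&=y\Big(-\frac{Vm}\tau J-B+bVh+\rho bV\lambda\Big)+\frac{(J+B)^2}{2Vm}-\tfrac12bVy^2,\\
z'^2-z^2&=-2hJ+J^2/\tau+bVh^2.
\end{align*}
Multiplying by $1+hJ$, we get
\begin{align}
(1+hJ)\tfrac12V(m'y'^2-my^2)&\equiv-yB+\Big(\frac1{Vm}-hy\Big)JB+\frac{B^2}{2Vm}+\frac b{2m}+\rho bVy\lambda-\tfrac12bVy^2,\label{t2}\\
(1+hJ)(z'^2-z^2)&\equiv-bV\psi.\label{t3}
\end{align}
Now add~\eqref{t1}, $\rho$ times~\eqref{t2} and $a_0$ times~\eqref{t3}.
\begin{itemize}
\item The terms in $B^2$ cancel.
\item The terms in $B$ and $U$ sum to $-\rho h(B-U)=-\rho h\,\bt\cdot\bxi\equiv0$.
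\item The terms in $JB$ and $JU$ give $-\rho\psi J(B-U)\equiv-\rho\psi b\,\bt\cdot\bg$.
\item The terms in $\lambda^2$ and $y\lambda$ sum to $\frac12\rho^2bV(h^2-y^2)\equiv\frac12\rho^2\big(bV\psi+b/m-bVy^2\big)$.
\end{itemize}
The total is
\[
J-w-\delta-\tfrac12(\rho+\rho^2)bVy^2+b\psi\Big(\frac{\mu_3}6-\rho\,\bt\cdot\bg+\frac{\rho^2V}2-a_0V\Big)+\frac bm\Big(\rho+\frac{\rho^2}2-\kappa\Big).
\]
The last two brackets vanish by the choices of $a_0$ and $\kappa$. Since $\Ot(b^{7/8}/m)=o(\delta)$, there is a combination $\Xi_1$ of the required form such that
\begin{equation}
(\phi'+p'H')-(\phi+pH)\le\Xi_1-(1-o(1))pw-p\delta/2.\label{t4}
\end{equation}

It remains to treat $G$. We have $z'-z=(J-w)/\sqrt\tau+zb/(2m)+o(b/m)$. Also $\sech z'/\sech z\le1-(z'-z)\tanh z+(z'-z)^2$. Therefore
\begin{equation}
\frac{G'-G}G\le-\frac{\tanh z}{\sqrt\tau}(J-w)+\frac{J^2-\langle J\rangle}\tau+\frac{o(1)w}{\sqrt\tau}+\frac bm\Big(3-\frac{z\tanh z}2+o(1)\Big).\label{t5}
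\end{equation}
Add $G$ times~\eqref{t5} to~\eqref{t4}, and collect the martingale terms in $\Xi$. By~\eqref{slope}, the total coefficient of $w$ is negative. If $|z|\ge10$, the remaining terms are at most $-Gb/m\le-m^{-7}$. If $|z|\le10$, they are at most $4Gb/m-p\delta/2\le-m^{-2}$. This proves (i).

\section{Proof of Lemma~\ref{lemG}}\label{appG}
(i) We show by induction that $(e_i,f_i)$ has covariance $\nu_i\mathrm{Id}$ and is independent of $\tilde\bet_1,\ldots,\tilde\bet_i$. Assume this for $i-1$, and write $b=b_i$. Then $(\tilde\bet_i,e_i,f_i)$ is independent of the earlier $\tilde\bet_j$. Moreover, $\Cov\,\tilde\bu_i=b\mathsf Q$, $\Cov(e_{i-1},\tilde\bu_i)=b\ba_i$ and $\Cov(f_{i-1},\tilde\bu_i)=b\ba'$. By~\eqref{cov}, $\Cov\,\tilde\bet_i=2b\,\mathrm{Id}$ and
\begin{align*}
\Cov(e_i,\tilde\bet_i)&=b(\ba_i+\bg+2\alpha_i\bt)=0,\\
\Cov(f_i,\tilde\bet_i)&=b(\ba'+\mathsf Q\one+\gamma\bg)=0,\\
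\Cov(e_i,f_i)&=\Cov(e_{i-1}+D_i,f_i)=b(\one\cdot\ba_i+\gamma V)=0,\\
\Var\,e_i&=\nu_{i-1}+bV-\alpha_i^2bV=\nu_i,\\
\Var f_i&=\nu_{i-1}+b(2\,\one\cdot\ba'+\one^\top\mathsf Q\one+\gamma^2V)+\Var\,\beta_i=\nu_i.
\end{align*}

(ii) Each law conditions a standard Gaussian vector $\Theta$, of dimension $3$ or $4$, on a bounded value $\theta$. If $\E_0X^2=1$ and $\mathbf v=\E_0[X\Theta]$, the conditional second moment of $X$ is $1-\|\mathbf v\|^2+(\mathbf v\cdot\theta)^2$. For an orthonormal family, Bessel's inequality gives $\sum_i\|\mathbf v_i\|^2\le4$. Both claims follow.

(iii) Let $\Theta$ be the standardization of $(e_0,f_0,\sum_i\beta_i)$. By Bayes' rule, it suffices to bound the conditional density of $\Theta$ given all the $\tilde\bet_i$. We do so by showing that its conditional covariance is at least $c\,\mathrm{Id}$. Consider two translations of the driving variables.
\begin{itemize}
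\item For every $i$, add $b_i/\sqrt n$ to $\beta_i$ and to the first coordinate of $\bom_i$, and subtract it from the first coordinate of $\bxi_i$.
\item For $|x|,|x'|\le\sqrt{\nu_0}$, add $(x,x')$ to $(e_0,f_0)$, add $-x$ to $D_1$, add $x'-\gamma x$ to $\beta_1$, and add $-b_1(x\ba_1+x'\ba')/\nu_0$ to $\bom_1$.
\end{itemize}
Both fix every $\tilde\bet_i$, and both have norm $O(1)$ in standardized coordinates. The first moves only the third coordinate of $\Theta$, by at least $c$. Combining them, for each unit vector $\mathbf v$ we obtain a translation of norm at most $K$ that moves $\Theta$ by $\mathbf v$ and fixes every $\tilde\bet_i$. It changes the linear function $\mathbf v\cdot\Theta-\E_0[\mathbf v\cdot\Theta\mid\tilde\bet_1,\ldots,\tilde\bet_I]$ by $1$. The variance of this function is therefore at least $K^{-2}$.

\section{Derivation of~\eqref{edge}}\label{appE}
Write $b=b_i$. Given the seed and the past, the input block is fixed, and $D_i=d_i+J_i-\lambda_i\bt\cdot\bxi_i$. After a rotation on each channel, we may take the input to be constant in time. Then $D_i-d_i$ is a sum of $b$ independent, identically distributed, centered variables with bounded fourth moments. By~\eqref{moments} and~\eqref{control}, its variance is $bV+v_i+\Ot(1)$, and its third cumulant is $b\mu_3+\Ot(\sqrt b)$. Also $d_i=\Ot(1)$ and $v_i=\Ot(\sqrt b)$. Hence, for $|x|\le m^{-1/2}\log m$,
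\[
\E e^{\mathrm ixD_i}=e^{-bVx^2/2}\Big(1+\mathrm ixd_i+\tfrac12(\mathrm ix)^2v_i+\tfrac16(\mathrm ix)^3b\mu_3+\Ot(x^2)\Big).
\]
By Fourier inversion, the left side of~\eqref{edge} equals
\[
\frac1{2\pi}\int\frac{e^{\mathrm ixR_{i-1}}}{\mathrm ix}\,e^{-\tau_ix^2/2}\big(\E e^{\mathrm ixD_i}-e^{-bVx^2/2}\big)\,dx.
\]
The range $|x|>m^{-1/2}\log m$ contributes less than any power of $1/m$, both to this integral and to the integrals of the three correction terms. Those terms integrate to $p_{i-1}\Psi_i$, and the remainder contributes $\Ot(1/m)$.

\section{Proof of Proposition~\ref{propNF}}\label{appNF}
The lower bound is in~\eqref{known}. For the upper bound, we adapt the weighted net of output distributions of Tomamichel and Tan~\cite{TT13}. For $\mathbf j\in\mathbb Z^L$ with $\mathbf P^*+\mathbf j/\sqrt n\ge0$, let $r_{\mathbf j}$ be the centered product Gaussian density with variance $N_\ell+P_\ell+j_\ell/\sqrt n$ on channel $\ell$. Put $r=\sum_{\mathbf j}e^{-\|\mathbf j\|}r_{\mathbf j}$, so that $\int r=O(1)$.

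Fix a codeword with average powers $\mathbf s$. Let $d=\|\mathbf s-\mathbf P^*\|$ and $j_\ell=\lceil\sqrt n(s_\ell-P_\ell)\rceil$. Then
\[
\log(q/r)\le\log(q/r_{\mathbf j})+\sqrt n\,d+O(1).
\]
After a rotation, $\log(q/r_{\mathbf j})$ is a sum of $n$ independent, identically distributed variables. They have mean $\mathrm C(\mathbf s)+O(1/n)$, variance $V'=V+O(d+n^{-1/2})$ and bounded third absolute moments. Strong concavity gives $\mathrm C(\mathbf s)\le C-cd^2$.

Let $\Gamma=nC+z\sqrt{nV}$ with $z$ bounded. If $d$ is below a small constant, then $V'\ge V/2$, and the Berry--Esseen theorem gives
\[
\Pr\{\log(q/r)>\Gamma\}\le1-\Phi\Big(z+\frac{cnd^2-K\sqrt n\,d-K}{\sqrt{nV'}}\Big)+O(n^{-1/2})\le1-\Phi(z)+O(n^{-1/2}).
\]
The last step holds because the numerator is bounded below. For larger $d$, Chebyshev's inequality bounds the probability by $O(1/n)$. Take $\Phi(z)=\varepsilon+K/\sqrt n$ with $K$ large. Lemma~\ref{lemMeta} then gives $\log M\le\mathrm{NA}_n+\frac12\log n+O(1)$.

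\end{document}
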